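\documentclass[11pt]{article}

\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\te}{\tilde{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}

\title{4D bimetric gravity as a consistent truncation of Chern-Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive ghost-free bimetric gravity, with all five interaction parameters arbitrary, from pure Chern-Simons gauge theories. A single $\SO(4,2)$ Chern-Simons action in $D=5$ is shown to reduce to the general bimetric action. However, no Lorentz covariant, non-derivative ansatz in $D=5$ reproduces the Einstein equations, or the equations of a bimetric model with a proportional vacuum, whatever the gauge algebra. This obstruction is absent in $D=7$, where we construct a theory whose field equations reduce exactly to the bimetric ones. In $D=9$, a reduction on the five-sphere reproduces both the action and the field equations, with the overall normalization of the action appearing as an integration constant. The gauge algebras are finite-dimensional and contain the Lorentz algebra, and no limit is taken.}

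\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Einstein gravity in three dimensions is a Chern-Simons gauge theory~\cite{Witten}, and Chern-Simons gravities exist in every odd dimension~\cite{Chamseddine}. One would therefore like to know whether the spin-2 theories in $D=4$ descend from them. Besides general relativity (GR), the natural target is the ghost-free bimetric theory of Hassan and Rosen~\cite{HR}, whose potential~\cite{dRGT} has five parameters $\beta_0,\ldots,\beta_4$.

The only derivation of bimetric interactions from Chern-Simons theory that we know of is due to Gonz\'alez Albornoz, L\"ust, Salgado and Schmidt-May~\cite{GLSS}. They add two $\SO(4,2)$ actions in $D=5$ with identified vierbeine, which breaks the gauge symmetry explicitly. They then insert a warped ansatz and set a parameter $\gamma$ to zero, at which point the algebra is no longer defined. The outcome is the bimetric action with $\beta_1=\beta_3=0$. They leave open whether their reductions are compatible with the 5-dimensional dynamics, and they note that no gauge formulation of bimetric gravity is known in any dimension.

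Compatibility with the dynamics is already a problem for one metric. Nastase~\cite{Nastase} showed that the simplest reduction of the $\SO(4,2)$ theory gives the Einstein equations together with a constraint on the Gauss-Bonnet density. He suggested that a nonlinear redefinition, or additional fields, might remove it. A similar constraint spoils the derivation of 5-dimensional GR from an expanded algebra~\cite{EHTZ}, unless one takes a limit in a coupling~\cite{IMPRS}. On special backgrounds, 4-dimensional GR has been recovered at the linearized level~\cite{Chamseddine,HTZ}.

Here we remove the restrictions of Ref.~\cite{GLSS} and determine when the full nonlinear field equations can be matched. We first fix our terminology.

\subsection{Chern-Simons theories and their truncations}\label{sec:defs}

A Chern-Simons theory in $D=2n+1$ is specified by a Lie algebra $\mathfrak g$ and an invariant symmetric tensor $\langle\cdots\rangle$ of rank $n+1$. Its Lagrangian $Q$ obeys $\dd Q=\langle\bm F^{n+1}\rangle$, and its field equations are
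\begin{equation}\label{CSeq}
\langle\bm F^n\,\bm\xi\rangle=0\qquad\text{for all }\bm\xi\in\mathfrak g\,.
\end{equation}
Wedge products are understood throughout. Spacetime is $M_4\times\Sigma$ with $\Sigma$ closed, and all vierbeine are globally defined and invertible.

An ansatz expresses the connection $\bm A$ through the fields of a 4-dimensional theory. It is \emph{consistent} if it maps every 4-dimensional solution to a solution of \eqref{CSeq}. It is \emph{exact} if, in addition, it maps no other configuration to a solution. Independently of this, it may \emph{reproduce the action}, up to a non-zero factor and topological terms.

We call an ansatz for Einstein or bimetric gravity \emph{covariant} if it has two properties.
\begin{itemize}
\item The spin connection enters as $\frac12\omega^{ab}\bm J_{ab}$, where $\bm J_{ab}$ represent the Lorentz algebra in $\mathfrak g$.
\item The rest of $\bm A$ is built without 4-dimensional derivatives from the vierbeine and the difference of the spin connections, covariantly under diffeomorphisms of $M_4$ and local Lorentz transformations.
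\end{itemize}
The ansatz may be nonlinear, and its dependence on $\Sigma$ is arbitrary. The reductions of Refs.~\cite{GLSS,Nastase} are of this type once the components of $\bm A$ along $\Sigma$ are taken to be constant Lorentz singlets on $M_4$.

\subsection{Strategy and summary of results}

We first let the spin connection, and not only the vierbein, vary along the fifth dimension. We then examine the field equations, and finally construct gauge algebras for which the unwanted equations vanish because of their form degree. The results are as follows.
\begin{itemize}
\item {\bf The general bimetric action from $\SO(4,2)$:} A single Chern-Simons action on $M_4\times S^1$, at any finite non-zero $\gamma$, reduces to the bimetric action with arbitrary Planck masses and arbitrary $\beta_0,\ldots,\beta_4$.

\item {\bf An obstruction in $D=5$:} For any gauge algebra, a covariant ansatz that uplifts the Kerr-(A)dS metrics also uplifts every conformally flat metric. Hence neither GR nor a bimetric model with a proportional vacuum is an exact covariant truncation. The AdS Chern-Simons gravities fail in a similar way in all odd dimensions.

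\item {\bf The field equations from $D=7$:} Every bimetric model is an exact covariant truncation of a 7-dimensional Chern-Simons theory. For models with a proportional vacuum, seven is therefore the minimal dimension. For GR without cosmological constant we also reproduce the action in $D=7$.

\item {\bf The action and the field equations from $D=9$:} For every bimetric model there is a Chern-Simons theory on $M_4\times S^5$ with an exact truncation that also reproduces the action. On an open set of fields the reduced Lagrangian is equivalent to $\bar\chi\,(\cL_{\rm bi}+\dd H)$, where $\cL_{\rm bi}$ is the bimetric Lagrangian and the 3-form $H$ makes $\bar\chi$ constant.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:bi} presents the two forms of bimetric gravity that we need, and section~\ref{sec:alg} introduces the gauge algebras. Reductions from $D=5$ are studied in section~\ref{sec:five}, and those from $D=7$ and $D=9$ in section~\ref{sec:seven}. Section~\ref{sec:disc} contains a discussion. The appendix eliminates a set of auxiliary fields.

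\section{Bimetric gravity in first-order form}\label{sec:bi}

\subsection{Action and field equations}

In vierbein variables~\cite{HinterbichlerRosen} the Lagrangian reads
\begin{align}\label{Lbi}
\cL_{\rm bi}&=\epsilon_{abcd}\big(M\,R^{ab}e^ce^d+\tilde M\,\tilde R^{ab}\te^c\te^d\big)+V(e,\te)\,,\\
V(e,\te)&=\sum_{k=0}^4b_k\,\epsilon_{a_1\ldots a_4}\,e^{a_1}\cdots e^{a_{4-k}}\,\te^{a_{5-k}}\cdots\te^{a_4}\,.\nonumber
\end{align}
Here $R$ and $\tilde R$ are the curvatures of independent spin connections $\omega$ and $\tilde\omega$. The non-zero constants $M$ and $\tilde M$ are proportional to the squared Planck masses, and $b_k\propto\beta_k$. With $K=\tilde\omega-\omega$ and $\delta V=V_d\,\delta e^d+\tilde V_d\,\delta\te^d$, the field equations are
\begin{align}\label{bieq}
2M\epsilon_{abcd}R^{ab}e^c+V_d&=0\,,& \epsilon_{abcd}\,\D e^c\,e^d&=0\,,\nonumber\\
2\tilde M\epsilon_{abcd}(R+\D K+K^2)^{ab}\te^c+\tilde V_d&=0\,,& \epsilon_{abcd}\,(\D\te+K\te)^c\,\te^d&=0\,,
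\end{align}
where $\D$ is the covariant derivative of $\omega$.

We call a configuration \emph{proportional} if $\te=c\,e$ for a constant $c\neq0$, with $K=0$ and $\D e=0$. Then \eqref{bieq} reduces to two copies of the Einstein equations. The model has a \emph{proportional vacuum} if their cosmological constants have a common value $\Lambda$ for some real $c$. For this $c$, a proportional configuration is a solution if and only if $R_{\mu\nu}=\Lambda g_{\mu\nu}$.

\subsection{A polynomial formulation with two Lorentz symmetries}\label{sec:pol}

For the 9-dimensional construction we let $\tilde\omega$ and $\te$ transform under a second Lorentz group, with dotted indices. As in the St\"uckelberg formulation~\cite{OndoTolley}, the two groups are linked by a scalar $\lambda^a{}_{\dot a}$. We also introduce a 1-form $h^a$, two Abelian gauge fields $B$ and $C$, and scalars $\psi$, $\chi$, $\sigma_a{}^b$, $\tilde\sigma_{\dot a}{}^b$. Consider
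\begin{align}\label{Lpol}
\cL_{\rm pol}={}&\chi\Big[\psi\big(M\epsilon_{abcd}R^{ab}e^ce^d+\tilde M\epsilon_{\dot a\dot b\dot c\dot d}\tilde R^{\dot a\dot b}\te^{\dot c}\te^{\dot d}\big)+V(e,h)+\psi^2\,\dd B\,\dd C\Big]\nonumber\\
&+\big(\sigma_a{}^b\,\cC^a+\tilde\sigma_{\dot a}{}^b\,\tilde\cC^{\dot a}\big)\,e_b\,\dd B\,,
\end{align}
where
\begin{equation}
\cC^a=\psi h^a-\lambda^a{}_{\dot a}\te^{\dot a}\,,\qquad \tilde\cC^{\dot a}=\psi\te^{\dot a}-\lambda_a{}^{\dot a}h^a\,.
\end{equation}
We work on the open set of fields with
\begin{equation}\label{open}
\chi\neq0\,,\qquad\psi>0\,,\qquad\det\lambda>0\,,\qquad\dd B\,\dd B\neq0\,.
\end{equation}
Appendix~\ref{app} shows that on this set the multipliers $\sigma,\tilde\sigma$ can be eliminated algebraically. After a field redefinition, $\psi$ and $\lambda$ drop out and we are left with
\begin{equation}\label{LHT}
\cL=\bar\chi\,\big(\cL_{\rm bi}+\dd H\big)\,,\qquad H=C\,\dd B\,,\qquad\bar\chi=\psi^2\chi\,.
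\end{equation}

Since $\dd B$ is non-degenerate, the map $C\mapsto H$ is a bijection from 1-forms to 3-forms. We can thus treat $H$ as the independent field, and $B$ then drops out as well. The equation for $H$ makes $\bar\chi$ constant, after which the equations for $e,\te,\omega,\tilde\omega$ are exactly \eqref{bieq}. The last equation, $\dd H=-\cL_{\rm bi}$, fixes $H$ locally up to an exact form. Hence \eqref{LHT} has the local degrees of freedom of bimetric gravity. This use of a 3-form goes back to Henneaux and Teitelboim~\cite{HT}, and was applied to the overall normalization of the action in Ref.~\cite{JSVY}.

Every bimetric solution on a connected non-compact $M_4$ extends globally to a solution of \eqref{Lpol}. Indeed, $H$ exists because the fourth de Rham cohomology of $M_4$ vanishes. The field $B$ exists by Gromov's theorem, which states that an open manifold with a non-degenerate 2-form, here $e^1e^2+e^3e^4$, carries an exact symplectic form~\cite{EM}.

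\section{Gauge algebras from polynomials}\label{sec:alg}

Let $\mathfrak k$ be a finite-dimensional Lie algebra. It acts on polynomial functions on $\mathfrak k$ by $(\bm\xi\cdot p)(\bm\zeta)=-p'_{\bm\zeta}([\bm\xi,\bm\zeta])$, where $p'_{\bm\zeta}$ is the derivative at $\bm\zeta$. Let $\cM$ be a $\mathfrak k$-invariant space of homogeneous polynomials of degree $n$. We regard it as an Abelian ideal and define
\begin{equation}
\mathfrak g=\mathfrak k\ltimes\cM\,,\qquad\Pi(\bm\zeta+p)=p(\bm\zeta)\,.
\end{equation}
The polynomial $\Pi$ has degree $n+1$ and is invariant under $\mathfrak k$ by construction. Its variation under $q\in\cM$ is $q'_{\bm\zeta}([\bm\zeta,\bm\zeta])=0$, so it is invariant under all of $\mathfrak g$. This generalizes Poincar\'e Chern-Simons gravity~\cite{BTZ}, where $\mathfrak k$ is the Lorentz algebra and $\cM$ is spanned by the components of $\epsilon R^n$.

Write the connection as $\bm A_{\mathfrak k}+X^Ap_A$ in a basis $p_A$ of $\cM$. The Bianchi identity gives $\Pi(\bm F)=\dd\big(X^Ap_A(\bm F_{\mathfrak k})\big)$. The Chern-Simons action in $D=2n+1$ is therefore
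\begin{equation}\label{SX}
S=\int X^A\,p_A(\bm F_{\mathfrak k})\,.
\end{equation}
Its field equations are
\begin{subequations}
\begin{align}
p(\bm F_{\mathfrak k})&=0\qquad\text{for all }p\in\cM\,,\label{Xeq}\\
(\D_{\mathfrak k}X)^A\,\partial p_A(\bm F_{\mathfrak k})&=0\,,\label{Aeq}
\end{align}
\end{subequations}
where $\partial p_A$ is the gradient on $\mathfrak k$. Any chosen polynomial in the curvature can thus be imposed as a field equation. Gauge invariance then also imposes all of its variations under $\mathfrak k$, and these are what we have to control.

\section{Dimensional reductions from $D=5$}\label{sec:five}

\subsection{The general bimetric action from a single $\SO(4,2)$ theory}\label{sec:so42}

In the conventions of Ref.~\cite{GLSS}, with $\kappa=\eta\gamma^{-2}$, $\eta=\pm1$ and $A,B,\ldots=1,\ldots,5$, the action is
\begin{equation}
S=\tfrac14\int\epsilon_{ABCDE}\Big(R^{AB}R^{CD}u^E-\tfrac{2\kappa}{3}R^{AB}u^Cu^Du^E+\tfrac{\kappa^2}{5}u^Au^Bu^Cu^Du^E\Big)\,.
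\end{equation}
Let $w$ be the angle on $S^1$. We set $\omega^{a5}=0$ and $u^5=m(w)\,\dd w$, and take the Lorentz connection and the vierbein to be
\begin{equation}\label{ans5}
\omega(w)=\omega+g(w)K\,,\qquad u^a=p(w)\,e^a+q(w)\,\te^a\,.
\end{equation}
Every term in the action contains $u^5$, so the components of the curvature along $\dd w$ drop out. We obtain
\begin{equation}
S=\tfrac14\oint m\,\dd w\int_{M_4}\epsilon_{abcd}\big(R^{ab}(w)-\kappa u^au^b\big)\big(R^{cd}(w)-\kappa u^cu^d\big)\,,
\end{equation}
with $R(w)=R+g\,\D K+g^2K^2$.

The term quadratic in $R(w)$ is topological for each $w$. The other terms depend on the profiles only through averages $[f]=\oint fm\,\dd w$. Since $\tilde R=R+\D K+K^2$, they add up to \eqref{Lbi} provided that
\begin{gather}
[p^2]=-\frac{2M}{\kappa}\,,\qquad[gp^2]=[g^2p^2]=0\,,\qquad[q^2]=[gq^2]=[g^2q^2]=-\frac{2\tilde M}{\kappa}\,,\nonumber\\
[pq]=[gpq]=[g^2pq]=0\,,\qquad\frac{\kappa^2}{4}\binom4k[p^{4-k}q^k]=b_k\,.\label{moments}
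\end{gather}
We also impose $[1]=1$.

To solve these 15 conditions, choose
\begin{equation}
z=2+\cos w\,,\qquad p=z^3\,,\qquad q=z^4\,,\qquad g=z^{11}\,.
\end{equation}
The functions being averaged are then the powers $z^j$ with $j=0$, $6$--$8$, $12$--$19$ and $28$--$30$. They are linearly independent, so their Gram matrix is invertible. A unique linear combination of them is therefore a solution $m(w)$.

\emph{Every bimetric action is thus a covariant reduction of a single $\SO(4,2)$ Chern-Simons action.} Other values of the averages give the kinetic mixings found in Ref.~\cite{GLSS}.

The function $m$ may change sign, but this is a gauge artifact. Because $[1]=1$, a periodic dilatation with parameter $\tau(w)$ maps $u^5$ to $\dd w/2\pi$. It multiplies $u^a$ by $\cosh(\tau/\gamma)$ and switches on $\omega^{a5}$. In this gauge the f\"unfbein is invertible whenever $e^{-1}\te$ has no negative eigenvalue.

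\subsection{An obstruction for every gauge algebra}\label{sec:nogo}

We now turn to the field equations, for arbitrary $\mathfrak g$ and an arbitrary invariant tensor of rank three. Consider a covariant ansatz on proportional configurations, or on torsion-free configurations of GR. In the frame $e^a$, the components of $\bm A-\frac12\omega^{ab}\bm J_{ab}$ are then Lorentz invariant and constant on $M_4$. This forces
\begin{equation}\label{ansgen}
\bm A=\tfrac12\omega^{ab}\bm J_{ab}+e^a\bm P_a(w)+\bm a(w)\,\dd w\,,
\end{equation}
where $\bm P_a$ transforms as a vector under $\bm J_{ab}$ and $\bm a$ is a singlet. With $\bm P'_a=\partial_w\bm P_a+[\bm a,\bm P_a]$, which is again a vector, the curvature is
\begin{equation}
\bm F=\bm R+\bm G\,,\qquad\bm R=\tfrac12R^{ab}\bm J_{ab}\,,\qquad\bm G=\tfrac12e^ae^b[\bm P_a,\bm P_b]+\dd w\,e^a\bm P'_a\,.
\end{equation}
Let $\cN\subset\operatorname{Sym}^2\mathfrak g_{\mathbb C}$ consist of the tensors $\bm t$ with $\langle\bm t\,\bm\xi\rangle=0$ for all $\bm\xi$. By invariance, $\cN$ is a $\mathfrak g$-submodule. The field equations state that $\bm F\bm F$ takes values in $\cN$. We denote the symmetric product by a dot.

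Decompose the complexified Lorentz algebra as $\mathfrak s_+\oplus\mathfrak s_-$, with orthonormal generators $\bm J^\pm_i$. The corresponding self-dual and anti-self-dual 2-forms obey $\Sigma^\pm_i\Sigma^\pm_j=\pm\delta_{ij}\nu$ and $\Sigma^+_i\Sigma^-_j=0$, where $\nu$ is a multiple of the volume form. Then $\bm R=R^+_i\bm J^+_i+R^-_i\bm J^-_i$ with
\begin{equation}
R^+=(\Psi+\rho)\Sigma^++\Phi\,\Sigma^-\,,\qquad R^-=(\bar\Psi+\rho)\Sigma^-+\Phi^{\rm T}\Sigma^+\,.
\end{equation}
Here $\Psi$, $\Phi$ and $\rho$ are the Weyl, trace-free Ricci and scalar parts of the curvature. In particular,
\begin{equation}\label{RpRm}
R^+_iR^-_j=(\Psi\Phi-\Phi\bar\Psi)_{ij}\,\nu\,.
\end{equation}

Suppose that \eqref{ansgen} solves the field equations for all Kerr-(A)dS metrics with a given $\Lambda$, which may be zero. We draw three consequences.

\paragraph{Terms quadratic in the curvature.}
For these metrics $\Phi=0$ and $\rho$ is fixed. In a principal frame $\Psi=\zeta\operatorname{diag}(2,-1,-1)$, where $\zeta$ is proportional to the mass divided by $(r-ia\cos\theta)^3$~\cite{GP}. As $\zeta$ covers an open subset of $\mathbb C$, each coefficient of $\bm F\bm F$, viewed as a polynomial in $\zeta$ and $\bar\zeta$, lies in $\cN$. The coefficients of $\zeta^2$ and $\bar\zeta^2$ give
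\begin{equation}
4\bm J^\pm_1\cdot\bm J^\pm_1+\bm J^\pm_2\cdot\bm J^\pm_2+\bm J^\pm_3\cdot\bm J^\pm_3\in\cN\,.
\end{equation}
This tensor has non-zero parts of spin 0 and spin 2, so it generates all of $\operatorname{Sym}^2\mathfrak s_\pm$. Hence $\bm J\cdot\bm J\in\cN$ for every $\bm J\in\mathfrak s_\pm$.

\paragraph{The Einstein term.}
Let $\bm Q$ belong to any Lorentz vector multiplet in $\mathfrak g_{\mathbb C}$. Acting with $\bm Q$ on $\bm J\cdot\bm J$ gives $\bm J\cdot[\bm J,\bm Q]\in\cN$. An element $\bm J\in\mathfrak s_\pm$ that is not nilpotent acts invertibly on the vector representation, and such elements span $\mathfrak s_\pm$. Therefore
\begin{equation}\label{JP}
\bm J_{ab}\cdot\bm P_c\in\cN\,,\qquad\bm J_{ab}\cdot\bm P'_c\in\cN\,.
\end{equation}
The second relation removes the term $R^{ab}\,\dd w\,e^c$, which would have contained the Einstein tensor.

\paragraph{The remaining linear term.}
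Acting with $\bm P_c$ on $\bm J_{ab}\cdot\bm P_d$ gives
\begin{equation}
[\bm P_c,\bm J_{ab}]\cdot\bm P_d+\bm J_{ab}\cdot[\bm P_c,\bm P_d]\in\cN\,.
\end{equation}
Contract this with $R^{ab}e^ce^d$. The first term is proportional to $R^a{}_ce^c$, which vanishes by the first Bianchi identity. Together with \eqref{JP}, this shows that $\bm R\,\bm G$ takes values in $\cN$ for every torsion-free vierbein.

\medskip
Combining these results with \eqref{RpRm}, we find for every torsion-free vierbein
\begin{equation}\label{FFmod}
\bm F\bm F=2(\Psi\Phi-\Phi\bar\Psi)_{ij}\,\nu\;\bm J^+_i\cdot\bm J^-_j+\bm G\bm G\qquad\text{mod }\cN\,.
\end{equation}
The frame components of $\bm G\bm G$ do not depend on the metric. They lie in $\cN$, as we see by evaluating \eqref{FFmod} on a Kerr-(A)dS metric. The field equations therefore hold whenever $\Psi=0$.

\emph{A covariant ansatz in $D=5$ that uplifts the Kerr-(A)dS metrics also uplifts every conformally flat metric.} This includes Friedmann metrics with an arbitrary scale factor. Consequently, neither GR nor a bimetric model with a proportional vacuum is an exact covariant truncation of any 5-dimensional Chern-Simons theory.

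The same computation constrains the action. The variation $\delta\bm A=\delta e^a\bm P_a$ pairs only with the part of $\bm F\bm F$ along $\dd w$, and by \eqref{FFmod} this part lies in $\cN$. The reduced action is then stationary under $\delta e$ at every proportional configuration. For \eqref{Lbi} this requires $M+c^2\tilde M=0$. Thus, for positive $M$ and $\tilde M$ and in the presence of a proportional vacuum, no covariant ansatz that reproduces the action is even consistent. This applies in particular to \eqref{ans5}.

\subsection{AdS gravity in higher dimensions}\label{sec:ads}

Raising the dimension does not help if one keeps $\so(2n,2)$, the Euler tensor and the standard embedding of the Lorentz algebra. Split the indices as $(a,i)$, and let $y$ denote coordinates on $\Sigma$. The analogue of \eqref{ansgen} is $A^{ab}=\omega^{ab}$, $A^{ai}=f^i(y)e^a$, with an internal connection $A^{ij}$ of curvature $G^{ij}$. Then
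\begin{equation}
F^{ab}=R^{ab}-f^if_i\,e^ae^b\,,\qquad F^{ai}=\D f^i\,e^a\,,\qquad F^{ij}=G^{ij}\,.
\end{equation}

In the equations $\epsilon F^n=0$, the only term quadratic in $R^{ab}$ is $\epsilon_{abcd}F^{ab}F^{cd}$ times the totally antisymmetrized product $G^{n-2}$. If the Kerr-(A)dS metrics uplift, this product must vanish, which is impossible for $n=2$. For $n>2$, every term with at least $n-2$ factors of $G$ then drops out. Only four Lorentz indices are available, so a surviving term that contains $F^{ab}$ contains it once, together with two factors $F^{ai}$. It is proportional to $\epsilon_{abcd}F^{ab}e^ce^d$. Hence every metric with Ricci scalar $4\Lambda$ uplifts, and the truncation is not exact.

\section{Dimensional reductions from $D=7$ and $D=9$}\label{sec:seven}

In $D=5$, gauge invariance ties the Einstein term to a 4-form quadratic in $R^{ab}$. In higher dimensions, the algebras of section~\ref{sec:alg} can tie it instead to forms of degree at least five along $M_4$, which vanish identically.

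\subsection{The bimetric field equations from $D=7$}\label{sec:eq7}

Collect $\alpha=(e,\te,K)$ into a 1-form with values in a Lorentz representation $U$. Define
\begin{equation}
\mathfrak k_0=\so(3,1)\ltimes(U\oplus\Lambda^2U)\,,
\end{equation}
where the only non-zero bracket within the ideal is $[u,u']=u\wedge u'$ for $u,u'\in U$. The curvature $\bm F_0$ of the connection $\omega+\alpha$ has components $R$, $\D\alpha$ and all products $\alpha\alpha$.

Each term in \eqref{bieq} is one factor $\alpha$ times one such component. The left-hand sides of \eqref{bieq} therefore combine into a 3-form
\begin{equation}
E=\ell(\alpha)\,\bm F_0\,.
\end{equation}
It takes values in a Lorentz representation $\mathcal E$, and $\ell$ is a Lorentz covariant linear map from $U$ to $V_1=\operatorname{Hom}(\mathfrak k_0,\mathcal E)$.

Let $V_2$ be the vector representation. We let $\mathfrak k_0$ act on $\mathcal E$ and $V_2$ through its Lorentz quotient, which also defines its action on $V_1$. Set
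\begin{equation}
\mathfrak k=\mathfrak k_0\ltimes(V_1\oplus V_2)\,,
\end{equation}
and denote the new gauge fields and curvatures by $v_{1,2}$ and $\bm F_{1,2}$. The components of
\begin{equation}
\mathcal P=(\bm F_1\bm F_0)\otimes\bm F_2\in\mathcal E\otimes V_2
\end{equation}
are cubic polynomials on $\mathfrak k$. We take $\cM$ to be the $\mathfrak k$-module that they generate, so that \eqref{SX} is a Chern-Simons theory in $D=7$.

On $M_4\times S^3$, with $y^1,y^2$ two of the embedding coordinates of the sphere, we use the covariant ansatz
\begin{equation}
\bm A_{\mathfrak k_0}=\omega+\alpha\,,\qquad v_1=y^1\ell(\alpha)\,,\qquad v_2=y^2e\,,\qquad X=0\,.
\end{equation}
Equation \eqref{Aeq} holds because $X=0$. The Bianchi identity gives $\bm F_1\bm F_0=\D(y^1E)$, and hence
\begin{equation}
\mathcal P=\D(y^1E)\,\D(y^2e)=-\dd y^1\dd y^2\;E\,e\,.
\end{equation}
All other terms have degree at least five along $M_4$. Since $e$ is invertible, $\mathcal P=0$ is equivalent to $E=0$.

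The components of $\mathcal P$ transform among themselves under $\mathfrak k_0$. The rest of $\cM$ is therefore spanned by their repeated variations under $V_1\oplus V_2$, each of which replaces $\bm F_1$ or $\bm F_2$ by an expression linear in $\bm F_0$. On the ansatz, $\bm F_0$ has two legs along $M_4$ and $\bm F_{1,2}$ have at least one. These polynomials thus have degree at least five along $M_4$, and they vanish.

\emph{Every bimetric model is therefore an exact covariant truncation of a 7-dimensional Chern-Simons theory.} Omitting $\te$ and $K$ gives the same statement for GR with any $\Lambda$. By section~\ref{sec:nogo}, the dimension cannot be lowered for GR or for models with a proportional vacuum.

The action vanishes on this ansatz, because $X=0$. We next construct reductions in which it does not.

\subsection{A sphere reduction that reproduces the action}\label{sec:sphere}

Consider a 4-dimensional theory with gauge algebra $\mathfrak h$. In this subsection $\omega$, $R$ and $\D$ refer to all of $\mathfrak h$. Let the other fields be 1-forms $\alpha$ and scalars $\varphi$, in representations $U$ and $W$, and a further multiplet of scalars $\chi$. Suppose that the Lagrangian is invariant and of the form
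\begin{equation}\label{LP}
\cL=\chi\cdot P(\alpha,\varphi,R)\,,
\end{equation}
with $P$ a polynomial 4-form. Assign weight $1$ to $\alpha$, weight $2$ to $\varphi$ and $\chi$, and weight $0$ to $R$. We assume that $P$ is homogeneous of weight $N-2$, where $N=2n-2\geq4$. A monomial $\alpha^r\varphi^sR^k$ in $P$ then has $r+2k=4$ and $r+2s=2n-4$, so it has exactly $n$ factors.

\subsubsection{Algebra and ansatz}

We take the semidirect sum with an Abelian ideal,
\begin{equation}
\mathfrak k=\mathfrak h\ltimes\big(U\otimes\mathbb R^N\;\oplus\;W\otimes\Lambda^2\mathbb R^N\big)\,,
\end{equation}
with gauge fields $\omega$, $\alpha^i$ and $\varphi^{ij}$. To keep track of the indices $i,j=1,\ldots,N$, introduce constants $\theta_i$ that anticommute with each other and with all odd forms. Put $\hat\alpha=\alpha^i\theta_i$ and $\hat\varphi=\varphi^{ij}\theta_i\theta_j$.

The curvature $\D\hat\alpha$ is odd like $\alpha$, and $\D\hat\varphi$ is even like $\varphi$. Hence $P(\D\hat\alpha,\D\hat\varphi,R)$ is well defined. Its coefficients in the $\theta$-expansion span an $\mathfrak h$-invariant space $\cM_0$ of polynomials of degree $n$ on $\mathfrak k$. Let $\cM$ be the $\mathfrak k$-module generated by $\cM_0$. When $X$ takes values in $\cM_0$, the action \eqref{SX} reads
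\begin{equation}\label{Stheta}
S=\int\!\int\dd^N\theta\;\hat\chi\cdot P(\D\hat\alpha,\D\hat\varphi,R)\,,\qquad\hat\chi=\chi^{ij}\theta_i\theta_j\,,
\end{equation}
where the 1-forms $\chi^{ij}$ are the components of $X$.

Let $\Sigma=S^{N-1}$, with embedding coordinates $y^i$, and define
\begin{equation}
Y=y^i\theta_i\,,\qquad t=\dd Y\,.
\end{equation}
Then $Y^2=0$, while $t$ is even and closed. On the sphere $t^N=0$ and $t^{N-1}\neq0$, and $\int\dd^N\theta\,Yt^{N-1}$ is $\pm(N-1)!$ times the volume form. Our ansatz takes $\omega$ to be the 4-dimensional connection, restricts $X$ to $\cM_0$, and sets
\begin{equation}\label{anssphere}
\hat\alpha=Y\alpha\,,\qquad\hat\varphi=Yt\,\varphi\,,\qquad\hat\chi=Yt\,\chi\,.
\end{equation}

A field $v$ of weight $k=1,2$ then has curvature $\D\hat v=t^kv-Yt^{k-1}\D v$. Now $Y\D$ is an even derivation, $Y^2=0$ and $\D R=0$. Every covariant polynomial $Q(\chi,\alpha,\varphi,R)$ of weight $k\geq1$ therefore obeys
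\begin{equation}\label{key}
Q(\D\hat\chi,\D\hat\alpha,\D\hat\varphi,R)=t^k\,Q-Yt^{k-1}\,\D Q\,,
\end{equation}
where the right-hand side is evaluated on the 4-dimensional fields.

\subsubsection{Reduction of the action and the field equations}

Since $P$ is a 4-form on $M_4$, we have $\D P=0$. Inserting \eqref{key} into \eqref{Stheta} gives
\begin{equation}
S=\pm(N-1)!\,\operatorname{vol}(S^{N-1})\int_{M_4}\cL\,.
\end{equation}

We now check all the field equations of the unrestricted theory. For $p\in\cM_0$, equation \eqref{Xeq} becomes
\begin{equation}\label{e1}
t^{N-2}P=0\,.
\end{equation}
The rest of $\cM$ is spanned by repeated variations under the Abelian ideal of $\mathfrak k$. Each variation replaces a factor $\D\hat\alpha$ or $\D\hat\varphi$ by a term linear in $R$. On the ansatz, these three factors have at least $1$, $0$ and $2$ legs along $M_4$, respectively. For the monomials of $P$ these minimal degrees already add up to four, and each replacement increases the sum. All the remaining equations \eqref{Xeq} therefore hold identically.

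In \eqref{Aeq} we have $\D_{\mathfrak k}X=\D X+(\hat\alpha+\hat\varphi)\cdot X$. The second term contains the product $\hat\chi\hat\alpha$ or $\hat\chi\hat\varphi$, and it vanishes because $Y^2=0$. Equation \eqref{Aeq} thus states that the derivatives of $\cL$ with respect to $\alpha$, $\varphi$ and $R$ vanish when evaluated on $(\D\hat\chi,\D\hat\alpha,\D\hat\varphi,R)$. These derivatives have weights $N-1$, $N-2$ and $N$, and the second one is a 4-form. Using \eqref{key} and $t^N=0$, we obtain
\begin{equation}\label{e2}
t^{N-1}\frac{\partial\cL}{\partial\alpha}-Yt^{N-2}\,\D\frac{\partial\cL}{\partial\alpha}=0\,,\qquad
t^{N-2}\frac{\partial\cL}{\partial\varphi}=0\,,\qquad
Yt^{N-1}\,\D\frac{\partial\cL}{\partial R}=0\,.
\end{equation}
The two terms in the first equation have different degrees along the sphere. Hence \eqref{e1} and \eqref{e2} are equivalent to
\begin{equation}
P=0\,,\qquad\frac{\partial\cL}{\partial\alpha}=0\,,\qquad\frac{\partial\cL}{\partial\varphi}=0\,,\qquad\D\frac{\partial\cL}{\partial R}=0\,.
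\end{equation}
These are the Euler-Lagrange equations of \eqref{LP}.

\emph{The ansatz \eqref{anssphere} is therefore an exact truncation of a Chern-Simons theory in $D=N+3$, and it reproduces the action of \eqref{LP}.}

\subsection{Einstein-Cartan theory from $D=7$}

The simplest example is $\cL=\chi\,\epsilon_{abcd}R^{ab}e^ce^d$, for which $N=4$. For $\chi>0$ the scalar can be absorbed into the vierbein, leaving Einstein-Cartan theory with $\Lambda=0$.

The algebra $\mathfrak k$ has gauge fields $\omega^{ab}$ and $e^{ai}$, and we write $F^{ai}=\D e^{ai}$. The module $\cM$ follows from the identity $\epsilon_{abcd}R^{ab}R^c{}_e\propto\eta_{de}\,\epsilon_{abcf}R^{ab}R^{cf}$. It has dimension $6+16+6$, so the gauge algebra has dimension $50$. The action is
\begin{equation}
S=\int\epsilon_{abcd}\Big(X_{ij}\,R^{ab}F^{ci}F^{dj}+\big(X_{ei}F^{ei}+X_{ef}R^{ef}\big)R^{ab}R^{cd}\Big)\,.
\end{equation}
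Every Ricci-flat metric gives a solution on $M_4\times S^3$, with
\begin{equation}
e^{ai}=y^ie^a\,,\qquad X_{ij}=\epsilon_{ijkl}\,y^k\dd y^l\,,\qquad X_{ei}=X_{ef}=0\,.
\end{equation}
The Gauss-Bonnet density still appears in the field equations, but only multiplied by forms for which the product vanishes.

\subsection{Bimetric gravity from $D=9$}

The Lagrangian \eqref{Lpol} has the form \eqref{LP} with
\begin{equation}
\mathfrak h=\so(3,1)\oplus\so(3,1)\oplus\mathfrak u(1)^2\,,\qquad\alpha=(e,\te,h)\,,\qquad\varphi=(\psi,\lambda)\,.
\end{equation}
The curvatures are $(R,\tilde R,\dd B,\dd C)$, and the multiplet of scalars appearing linearly is $(\chi,\sigma,\tilde\sigma)$. Schematically, the monomials of $P$ are
\begin{equation}
\varphi R\alpha^2\,,\qquad\alpha^4\,,\qquad\varphi^2\,\dd B\,\dd C\,,\qquad\varphi\,\alpha^2\,\dd B\,.
\end{equation}
All of them have weight four. Thus $N=6$, and sections~\ref{sec:sphere} and~\ref{sec:pol} together give our main result.

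\emph{For arbitrary Planck masses and arbitrary $\beta_0,\ldots,\beta_4$, there is a pure Chern-Simons theory in $D=9$ with the following properties. Its gauge algebra is finite-dimensional and contains both Lorentz algebras. It has an exact truncation on $M_4\times S^5$ which reproduces the action of \eqref{Lpol}, and on the open set \eqref{open} this is bimetric gravity in the form \eqref{LHT}. Every bimetric solution on a connected non-compact $M_4$ uplifts to a solution of all 9-dimensional field equations.}

The curvatures $R$ and $\tilde R$ are components of $\bm F$ in the quotient $\mathfrak h$ of the gauge algebra, so they cannot be gauged away. The 3-form $H$ is needed because an action of the type \eqref{SX} vanishes on shell, whereas $\cL_{\rm bi}$ in general does not.

Dropping the second sector and setting $V\propto\epsilon_{abcd}e^ae^be^ce^d$ gives GR with any cosmological constant. Adding one copy of $(\tilde\omega,\te,h,\lambda,\sigma,\tilde\sigma)$ for each further vierbein leaves all weights unchanged. The multi-vierbein theories of Ref.~\cite{HinterbichlerRosen} are therefore also obtained in $D=9$.

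\section{Discussion}\label{sec:disc}

We have shown that the complete family of ghost-free bimetric theories descends from pure Chern-Simons gauge theories. If only the action is to be matched, a single $\SO(4,2)$ theory in $D=5$ suffices. An exact covariant truncation requires $D\geq7$ for models with a proportional vacuum, and it always exists in $D=7$. In $D=9$ the action and the field equations can be matched simultaneously.

We now compare with earlier work. The reduction in section~\ref{sec:so42} builds on the warp functions of Ref.~\cite{GLSS}. Letting the spin connection vary along the circle makes the second Chern-Simons action unnecessary, and mixing the two vierbeine supplies $\beta_1$ and $\beta_3$. The obstruction in section~\ref{sec:nogo} extends the observations of Refs.~\cite{Nastase,EHTZ} from particular algebras to all algebras. It also shows that the nonlinear redefinition proposed in Ref.~\cite{Nastase} cannot be covariant and free of derivatives.

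Other reductions of the $\SO(4,2)$ theory retain a scalar and lead to dilaton gravity with a Gauss-Bonnet coupling~\cite{Banados} or to conformal gravity~\cite{ArosDiaz}. Consistent reductions to GR are known for Lovelock theories with tuned couplings, where the bound $D\geq7$ also appears~\cite{CGTW}, and for Lovelock theories with matter~\cite{CCFHO}. Section~\ref{sec:ads} shows that the vacuum mechanism does not work at the AdS Chern-Simons point. Bimetric potentials also arise from discretizing 5-dimensional GR~\cite{dRMT}, which involves no Chern-Simons structure. Our sphere ansatz is a singlet truncation in the sense of Ref.~\cite{DuffPope}, although we verified its consistency directly.

These results have several limitations. The gauge algebras in section~\ref{sec:seven} are large, non-semisimple and adapted to the 4-dimensional theory. The absence of the Boulware-Deser ghost is a property of the truncated sector, and we have not studied the modes outside it. The obstruction in $D=5$ does not cover ans\"atze with derivatives or with additional non-constant fields. Finally, it remains open whether the bimetric action and field equations can be matched simultaneously in $D=7$, or without the 3-form $H$.

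\appendix

\section{Elimination of the auxiliary fields}\label{app}

Write \eqref{Lpol} as $\cL_0+\cL_\sigma$, where $\cL_\sigma$ is the second line. On the set \eqref{open}, the four 3-forms $e_b\,\dd B$ form a basis. The equations for $\sigma$ and $\tilde\sigma$ are therefore $\cC=\tilde\cC=0$. From the identity
\begin{equation}\label{ident}
\psi\,\tilde\cC+\lambda^{\rm T}\cC=(\psi^2-\lambda^{\rm T}\lambda)\,\te\,,
\end{equation}
with indices contracted using $\eta_{ab}$, we see that they are equivalent to
\begin{equation}\label{locus}
\lambda/\psi\in\SO(3,1)\,,\qquad h=(\lambda/\psi)\,\te\,.
\end{equation}
These conditions define a submanifold $\mathcal S$ in the space of pointwise values of $(e,\te,h,\psi,\lambda)$.

On $\mathcal S$, the term $\cL_\sigma$ contributes only to the equations for these five fields, none of which is differentiated in \eqref{Lpol}. Its contribution is an arbitrary linear combination of the components of $\delta\cC$ and $\delta\tilde\cC$. The condition $\delta\cC=0$ is the linearization of the second relation in \eqref{locus}. Given this, \eqref{ident} shows that $\delta\tilde\cC=0$ is the linearization of the first. The common kernel of $\delta\cC$ and $\delta\tilde\cC$ is thus exactly the tangent space of $\mathcal S$, and their rank is constant and equal to $16+10$.

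It follows that smooth multipliers solving these equations exist if and only if $\cL_0$ is stationary under variations tangent to $\mathcal S$. They are determined algebraically up to six free functions, which reflect the symmetry of the matrix in \eqref{ident}. We may therefore drop $\cL_\sigma$ and restrict $\cL_0$ to $\mathcal S$.

Finally, we transform $\tilde\omega$ with the Lorentz matrix $\lambda/\psi$, which turns $\te$ into $h$ in the second kinetic term. Renaming $\psi^{-1/2}e$ and $\psi^{-1/2}h$ as the two vierbeine, we obtain
\begin{equation}
\cL_0=\psi^2\chi\,\big(\cL_{\rm bi}+\dd B\,\dd C\big)\,,
\end{equation}
which is \eqref{LHT}.

\end{document}
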